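# Asymptotics for crossed mixed effect models with arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood (ML) and restricted maximum likelihood (REML) estimation with any fixed number of crossed or nested random factors. Cell sizes are arbitrary, cells may be empty, and the effects need only have finite fourth moments. We show that the information about the variance components is determined, up to constants, by the ranks of certain matrices built from the design. Let $\kappa$ be the smallest of these ranks. If $\kappa\to\infty$, the estimating equations have asymptotically normal solutions. Otherwise no estimator is consistent, even under normality. For continuously distributed effects, the same condition makes the global REML maximizer asymptotically normal. This fails for ML and for discrete effects, where the sharp condition is $\kappa/\log n\to\infty$. We also extend the explicit limit law of Lyu, Sisson and Welsh from balanced two-way tables to unbalanced and sparse ones.

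## 1. Introduction

Crossed random effects are used when observations are classified in several ways at once, for example by customer and by product. Such data are rarely balanced, and often most cells are empty. The models are nevertheless routinely fitted by maximizing a working normal likelihood. We ask for which designs this is asymptotically justified.

Miller [16] obtained explicit limits for balanced normal models. Lyu, Sisson and Welsh [14] allowed covariates and non-normal effects with $4+\delta$ moments. They found an asymptotically normal root of the estimating equations for a balanced two-way table whose dimensions and common cell size diverge, and they expected similar behaviour without balance. Their later paper [15] studies the inverse covariance matrix when the cells are unequal but nonempty. Jiang, Wand and Ghosh [12] treat normal additive models with random slopes. They require nonempty cells of comparable, diverging sizes and comparable numbers of rows and columns. For sparse tables, Gao and Owen [5] use moment estimators instead.

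There is also a general theory. Jiang [8, 10] proved asymptotic normality of REML roots in non-normal mixed models, under conditions on matrices that involve the inverse covariance matrix. In [9] he proved consistency of the global maximizer for balanced models and showed that it can fail without balance. Ekvall and Bottai [2] give normal approximations to the score under normality. We know of no earlier necessary and sufficient condition on the design itself, and of no consistency theorem for the global maximizer that covers arbitrary designs.

Our main example is the two-way model with interaction,

$$y_{ijk}=\xi_0+x_i^{(a)T}\xi_1+x_j^{(b)T}\xi_2+x_{ij}^{(ab)T}\xi_3+x_{ijk}^{(w)T}\xi_4+\alpha_i+\beta_j+\gamma_{ij}+e_{ijk},\tag{1}$$

for $i\le g$, $j\le h$ and $k\le m_{ij}$. The counts $m_{ij}\ge0$ are arbitrary, except that no row or column is entirely empty. Model (1) is a special case of

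$$y=X\xi+\sum_{r=0}^KZ_ru_r .\tag{2}$$

Here $X$ is $n\times p$, $Z_0=I_n$, and $Z_r$ is the zero-one incidence matrix of a partition of the $n$ observations into $N_r$ nonempty *levels*. Model (2) includes additive models and multi-way models with any interactions.

We obtain four kinds of result.

1. We find the exact order of the information in every design, and hence the exact condition for consistent estimation and asymptotic normality (Theorems 1 and 2).
2. We determine when the global maximizers share this behaviour (Theorem 3 and Proposition 6).
3. We characterize when a variance component is estimated as well as if its random effects had been observed (Theorem 4).
4. We extend Theorem 1 of [14] to unbalanced and sparse tables (Theorem 5).

No formula for the inverse covariance matrix is needed. The main tool is the fact that a nonzero minor of an integer matrix has modulus at least one.

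Section 2 sets out notation, Section 3 states the theorems, and Section 4 illustrates them. Section 5 gives counterexamples. The proofs are in Section 6, and Section 7 discusses what remains open.

## 2. Notation

Let $\theta_r$ be the variance of the entries of $u_r$, and let $\Theta=\{\theta:\theta_0>0,\ \theta_1,\dots,\theta_K\ge0\}$. A dot marks a true value. For any $a\in\mathbb R^{K+1}$ put

$$V(a)=\sum_{r=0}^Ka_rZ_rZ_r^T,\qquad \dot V=V(\dot\theta),\qquad \kappa=\min_{a\ne0}\operatorname{rank}V(a).$$

The integer $\kappa$ depends only on the design, and $\kappa\le N_r$ for every $r$. Write $v_-=\min_r\dot\theta_r$ and $v_+=\sum_r\dot\theta_r$. Every diagonal entry of $\dot V$ equals $v_+$.

Let $\hat\xi(\theta)$ be the generalized least squares estimator based on $V=V(\theta)$. The profile log-likelihood and the REML criterion are

$$l_P(\theta)=-\tfrac12\log\det V-\tfrac12\{y-X\hat\xi(\theta)\}^TV^{-1}\{y-X\hat\xi(\theta)\},$$
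$$l_R(\theta)=l_P(\theta)-\tfrac12\log\det(X^TV^{-1}X).$$

With $y^\circ=y-X\dot\xi$, the working information matrices and scores are

$$\mathcal J=X^T\dot V^{-1}X,\qquad \mathcal I_{rs}=\tfrac12\operatorname{tr}(\dot V^{-1}Z_rZ_r^T\dot V^{-1}Z_sZ_s^T),$$
$$s_\xi=X^T\dot V^{-1}y^\circ,\qquad (s_\theta)_r=\tfrac12\{|Z_r^T\dot V^{-1}y^\circ|^2-\operatorname{tr}(Z_r^T\dot V^{-1}Z_r)\}.$$

For each column $z$ of each $Z_r$, let $k_3(z)$ and $k_4(z)$ be the third and fourth cumulants of the corresponding effect. Put

$$x_z=\mathcal J^{-1/2}X^T\dot V^{-1}z,\qquad q_z=\tfrac12\mathcal I^{-1/2}\big(|Z_s^T\dot V^{-1}z|^2\big)_{s=0}^K .$$

The covariance matrix of $(\mathcal J^{-1/2}s_\xi,\mathcal I^{-1/2}s_\theta)$ is then

$$\Gamma=\begin{bmatrix}I_p&\sum_zk_3(z)x_zq_z^T\\ \sum_zk_3(z)q_zx_z^T&I_{K+1}+\sum_zk_4(z)q_zq_z^T\end{bmatrix}.$$

The average relative error of the best linear predictor of $u_r$ is

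$$\pi_r=(N_r\dot\theta_r)^{-1}\operatorname E|u_r-\dot\theta_rZ_r^T\dot V^{-1}y^\circ|^2 .$$

In model (1), the indices $r=0,1,2,3$ correspond to $e,\alpha,\beta,\gamma$, and sums over cells run over the $c$ occupied cells. Row $i$ has $d_i$ occupied cells and column $j$ has $d'_j$. Let $\mathcal N$ be the $4\times4$ matrix whose $(r,s)$ entry counts the sets of observations that are a level of both factor $r$ and factor $s$. Its diagonal is $(n,g,h,c)$. For example, $\mathcal N_{13}$ is the number of rows with a single occupied cell.

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $\|\cdot\|$ and $\|\cdot\|_{op}$ for the Frobenius and operator norms. The relation $\asymp$ means equality up to positive factors depending only on $K$ and $\dot\theta$. Constants $C$ and $\rho>0$ may change between appearances but never depend on the design. Limits are taken along a sequence of designs.

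## 3. Asymptotic normality theorems

The first result holds for every finite design.

**Theorem 1.** *Let all $\dot\theta_r$ be positive.*

*(i) In model (2), $\lambda_{\min}(\mathcal I)\asymp\kappa$. If $\kappa\ge1$, then for every $f\in\mathbb R^{K+1}$,*

$$f^T\mathcal I^{-1}f\asymp\sup_{|a|=1}\frac{(f^Ta)^2}{\operatorname{rank}V(a)} .$$

*(ii) In model (1), $a^T\mathcal Ia\asymp a^T\mathcal Na$ for every $a$. Moreover, $\kappa\ge\rho\min(g',h',n-c)$, where $g'$ and $h'$ count the rows and columns with at least two occupied cells.*

For the limit theorems we use the following condition.

**Condition A.**

1. Model (2) holds with $K$ and $p$ fixed, $X$ of full column rank, and $\dot\theta$ fixed with positive entries.
2. All entries of $u_0,\dots,u_K$ are independent. Those of $u_r$ have a common distribution that does not depend on the design, with mean zero and finite fourth moment.
3. $\kappa\to\infty$.

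Let $\mathcal U$ be a sufficiently small fixed closed ball centred at $\dot\theta$. Let $\hat\theta$ be any maximizer over $\mathcal U$ of either $l_P$ or $l_R$, and put $\hat\xi=\hat\xi(\hat\theta)$.

**Theorem 2.** *Under Condition A, $(\hat\xi,\hat\theta)$ solves the estimating equations with probability tending to one, and*

$$\mathcal J^{1/2}(\hat\xi-\dot\xi)=\mathcal J^{-1/2}s_\xi+o_p(1),\qquad \mathcal I^{1/2}(\hat\theta-\dot\theta)=\mathcal I^{-1/2}s_\theta+o_p(1).\tag{3}$$

*If $\max_z|x_z|\to0$, the Prokhorov distance between the joint law of the left sides and $N(0,\Gamma)$ tends to zero. The corresponding statement for $\hat\theta$ alone needs no condition on $x_z$.*

*Conversely, if A3 fails and the effects are normal, then no estimator of $\theta$ is consistent at every interior point of $\Theta$.*

The next theorem removes the restriction to $\mathcal U$.

**Theorem 3.** *Suppose Condition A holds. In each of the following cases, with probability tending to one, the criterion attains its supremum over $\Theta$ and does so only in $\mathcal U$. All results for $(\hat\xi,\hat\theta)$ then apply to the global maximizer.*

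*(i) The criterion is $l_R$, and the distributions of the effects have no atoms.*

*(ii) The criterion is $l_P$ or $l_R$, $\kappa/\log n\to\infty$, and $n-\operatorname{rank}[Z_1,\dots,Z_K]\to\infty$. The last condition is automatic in model (1).*

We next identify when the limit takes its simplest form.

**Theorem 4.** *Suppose Condition A holds, and fix $r$. If $\pi_r\to0$, then*

$$\hat\theta_r-\dot\theta_r=N_r^{-1}\sum_{l=1}^{N_r}(u_{rl}^2-\dot\theta_r)+o_p(N_r^{-1/2}).\tag{4}$$

*In that case the third and fourth sample moments of $\hat u_r=\hat\theta_rZ_r^TV(\hat\theta)^{-1}(y-X\hat\xi)$ are consistent for the moments of $u_{r1}$. Conversely, if (4) holds and no $u_{s1}^2$ is almost surely constant, then $\pi_r\to0$. In model (1),*

$$\pi_0\asymp\frac cn,\qquad\pi_1\asymp\frac1g\sum_i\frac1{d_i},\qquad\pi_2\asymp\frac1h\sum_j\frac1{d'_j},\qquad\pi_3\asymp\frac1c\Big(g+h+\sum_{ij}\frac1{m_{ij}}\Big).$$

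To treat the slopes in (1), we centre the covariates and mark the result by a subscript $(c)$. From $x^{(a)}_i$ and $x^{(b)}_j$ subtract their unweighted means $\bar x^{(a)}$ and $\bar x^{(b)}$. From $x^{(ab)}_{ij}$ subtract its unweighted least squares fit by row and column effects. From $x^{(w)}_{ijk}$ subtract the cell mean $\bar x^{(w)}_{ij}$.

Consider also the bipartite graph that joins row $i$ to column $j$ when $m_{ij}>0$. Let $\mu$ be the second smallest eigenvalue of its Laplacian $\mathcal L$, that is, its algebraic connectivity [3].

**Condition B.**

1. $\mu\to\infty$ and $c^{-1}\sum_{ij}m_{ij}^{-1}\to0$.
2. The averages of $x_{(c)}x_{(c)}^T$ over rows, columns, cells and observations converge to positive definite matrices $D_1,D_2,D_3,D_4$, respectively. At each of these four levels, the empirical distributions of $|x_{(c)}|^2$ are uniformly integrable.
3. The means $\bar x^{(a)}$ and $\bar x^{(b)}$ converge, and $c^{-1}\sum_{ij}(|x_{ij}^{(ab)}|^2+|\bar x_{ij}^{(w)}|^2)$ is bounded.

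**Theorem 5.** *Suppose that model (1) satisfies A1, A2 and Condition B. Then A3 holds, and so does (4) for all four variance components. For $(l,N,u)=(1,g,\alpha)$, $(2,h,\beta)$, $(3,c,\gamma)$ and $(4,n,e)$,*

$$\hat\xi_l-\dot\xi_l=D_l^{-1}N^{-1}\sum x_{(c)}u+o_p(N^{-1/2}),$$

*where the sum runs over the $N$ units at that level. Also,*

$$\hat\xi_0-\dot\xi_0=\bar\alpha+\bar\beta-\bar x^{(a)T}(\hat\xi_1-\dot\xi_1)-\bar x^{(b)T}(\hat\xi_2-\dot\xi_2)+o_p(g^{-1/2}+h^{-1/2}).$$

*Suppose further that $g/h\to\eta<\infty$. Multiply the slope and variance errors by the corresponding $N^{1/2}$, and the intercept error by $g^{1/2}$. The resulting vector has a centred normal limit, described as follows.*

- *The four slope vectors and the four variances are mutually independent. Their covariance matrices are $\operatorname{Var}(u)D_l^{-1}$ and $\operatorname{Var}(u^2)$, respectively.*
- *The intercept has variance $\dot\sigma_\alpha^2(1+\bar x^{(a)T}D_1^{-1}\bar x^{(a)})+\eta\dot\sigma_\beta^2(1+\bar x^{(b)T}D_2^{-1}\bar x^{(b)})$.*
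- *Its covariances with $\hat\xi_1,\hat\sigma^2_\alpha,\hat\xi_2,\hat\sigma_\beta^2$ are $-\dot\sigma_\alpha^2\bar x^{(a)T}D_1^{-1}$, $\operatorname E\alpha_1^3$, $-\eta^{1/2}\dot\sigma_\beta^2\bar x^{(b)T}D_2^{-1}$ and $\eta^{1/2}\operatorname E\beta_1^3$. Its other covariances vanish.*

*The case $\eta=\infty$ follows by interchanging rows and columns.*

Three remarks place these results.

1. The limit in Theorem 5 is that of [14, Theorem 1], with $gh$ replaced by $c$. A table without empty cells has $\mu=\min(g,h)$. Hence, for covariates with bounded means, the conditions of [14] imply Conditions A and B.
2. Once $\lambda_{\min}(\mathcal I)\to\infty$ is known, the direct part of Theorem 2 is of the same type as the results of [8, 10, 16]. What is new there is the reduction to a necessary and sufficient condition on the design.
3. Algebraic connectivity and harmonic means of degrees play related roles in the fixed effect theory of Jochmans and Weidner [13].

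## 4. Interpreting and using the results

*Unequal cells.* If no cell is empty, B1 asks only that $g$, $h$ and the harmonic mean of the cell sizes diverge. The ratios $m_{ij}/m_{i'j'}$ and $g/h$ are unrestricted.

*Sparse tables.* Theorem 5 allows $c=o(gh)$ when the table is well connected. Theorems 2 and 3 need neither connectivity nor large cells. By Theorem 1(ii), it is enough for A3 that $g'$, $h'$ and $n-c$ diverge. The variance $\sigma_\alpha^2$ then keeps its balanced limit if the harmonic mean of the $d_i$ diverges, whatever the cell sizes.

*Little replication.* Suppose that a complete table has $k\le c/2$ cells with two observations, and one observation in every other cell. Then

$$a^T\mathcal Na=2ka_0^2+ka_3^2+(c-k)(a_0+a_3)^2+ga_1^2+ha_2^2 .$$

Thus $\sigma_e^2$ and $\sigma_\gamma^2$ are each estimated at rate $k^{1/2}$, while their sum is estimated at rate $c^{1/2}$.

*Many levels are not enough.* Suppose only the first row and the first column are occupied, with two observations per cell. Then $g$, $h$, $c$ and $n-c$ can all diverge. However, $V(0,1,1,-1)$ has rank at most three, so consistent estimation is impossible.

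*Confidence intervals.* The eigenvalues of $\dot V^{-1}V(\hat\theta)$ tend to one uniformly, so $\hat\theta$ may be substituted into $\mathcal J$ and $\mathcal I$. The usual Wald intervals for $\xi$ are therefore valid whenever $\max_z|x_z|\to0$. Those for $\theta$ are valid under normality. Without normality, if $\pi_r\to0$ and $u_{r1}^2$ is not constant, Theorem 4 gives the standard error

$$N_r^{-1/2}\Big(N_r^{-1}\sum_l\hat u_{rl}^4-\hat\theta_r^2\Big)^{1/2}$$

for $\hat\theta_r$.

## 5. Counterexamples

Theorem 3(i) does not extend to ML or to distributions with atoms, and the growth condition in Theorem 3(ii) is sharp. Inconsistency of a global maximizer in an unbalanced model was exhibited earlier by Jiang [9].

**Proposition 6.** *Consider model (1) with an intercept only, under A1 and A2.*

*(i) There are designs with $\kappa\to\infty$ for which, with probability tending to one, $l_P$ has no global maximizer in $\mathcal U$. This includes the case of normal effects.*

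*(ii) Let $\alpha_1=\pm1$ with equal probabilities. For every $C_0>0$ there are designs with $n\to\infty$ and $\kappa\ge C_0\log n$ for which, with probability bounded away from zero, neither $l_P$ nor $l_R$ has a global maximizer in $\mathcal U$.*

*Proof.* Take $q$ long rows, each with $M$ columns of its own and one observation per cell. Add $k$ disjoint complete $2\times2$ tables with two observations per cell. Let $q$ be fixed, and let $M,k\to\infty$ with $k=O(\log M)$. For $a\neq0$, each small table contributes a nonzero diagonal block to $V(a)$, so $\kappa\ge k$.

By (10) below, the maximum of either criterion over $\mathcal U$ exceeds its value at $\dot\theta$ by $O_p(1)$. We compare this with the value at $\theta^*$, obtained from $\dot\theta$ by setting $\sigma_\alpha^2=0$.

Passing from $\dot\theta$ to $\theta^*$ lowers $\log\det V$ by at least $q\log M-O(1)$. Bound the residual quadratic form at $\theta^*$ from above by using the intercept $\dot\xi_0+\alpha_1$. Contrasts within the long rows contribute equally at $\theta^*$ and at $\dot\theta$. On the event $\alpha_1=\dots=\alpha_q$, the means of the long rows contribute $O_p(1)$. For the small tables, use $V(\theta^*)\succeq\dot\theta_0I$ and the law of large numbers. On this event we obtain

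$$-2\{l_P(\theta^*)-l_P(\dot\theta)\}\le-q\log M+8k\{v_++\alpha_1^2+o_p(1)\}/\dot\theta_0+O_p(1).$$

The REML adjustment adds at most $\log(nv_+/\dot\theta_0)=\log M+O(1)$.

For (i), take $q=1$ and $k=\lceil(\log M)^{1/2}\rceil$. For (ii), take $k=\lceil2C_0\log M\rceil$ and $q>1+16C_0(v_++1)/\dot\theta_0$, so that the event has probability $2^{1-q}$. In each case the relevant bounds tend to $-\infty$. ∎

## 6. Proofs

Theorems 1–5 are proved in Sections 6.1–6.5. The supporting lemmas, which are proved in Sections 6.6 and 6.7, rely on none of Theorems 2–5. Lemma 5 uses Theorem 1.

Stack the standardized effects $u_r/\dot\theta_r^{1/2}$ into a vector $\varepsilon$, and put

$$B_r=\dot\theta_r^{1/2}\dot V^{-1/2}Z_r,\quad B=[B_0,\dots,B_K],\quad A_r=B_rB_r^T,\quad w=B\varepsilon=\dot V^{-1/2}y^\circ .$$

Then $A_r\succeq0$ and $\sum_rA_r=BB^T=I$. Define

$$G(a)=\dot V^{-1/2}V(a)\dot V^{-1/2}=\sum_r(a_r/\dot\theta_r)A_r,\qquad \Delta(F)=w^TFw-\operatorname{tr}F .$$

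We have $a^T\mathcal Ia=\|G(a)\|^2/2$ and $a^Ts_\theta=\Delta\{G(a)\}/2$, and

$$\|G(a)\|_{op}\le|a|_\infty/v_-,\qquad\|G(a)\|^2\le|a|_\infty^2\operatorname{rank}V(a)/v_-^2 .\tag{5}$$

By A2, $\operatorname E\Delta(F)^2\le C\|B^TFB\|^2=C\|F\|^2$ for every nonrandom $F$. Suppose that a nonrandom matrix $G$ depends linearly on $a$, with $\|G\|_{op}\le C|a|$, and that $\|F\|_{op}\le C$. Then, uniformly in $a$,

$$\Delta(G)=O_p(1)\|G\|,\qquad\Delta(GFG)=O_p(1)|a|\,\|G\|.\tag{6}$$

To see this, expand one factor $G$ in a Frobenius-orthonormal basis of its range, which has dimension at most $K+1$. Expand the other factor in the coordinates of $a$. Throughout, $O_p(1)$ terms do not depend on the parameter.

For $\theta\in\Theta$, write $t_r=\theta_r/\dot\theta_r$, $t^*=\max_rt_r$ and $A=G(\theta)=\sum_rt_rA_r$. For a subspace $H$, let $A_H$ be the compression of $A$ to $H$, and let $w_H$ be the projection of $w$ on $H$. Put

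$$L_H(\theta)=\log\det A_H+w_H^TA_H^{-1}w_H-|w_H|^2,\qquad\ell_H(\theta)=\log_+\{1/\lambda_{\min}(A_H)\}.$$

Both are zero if $H=\{0\}$. We use two standard facts. First,

$$w_H^TA_H^{-1}w_H=\max_{v\in H}(2v^Tw-v^TAv).$$

Second, if $H'\subset H$, then $\det A_H=\det A_{H'}\det\Sigma$, where the Schur complement $\Sigma$ has its eigenvalues between the extreme eigenvalues of $A_H$.

Let $H_X$ be the orthogonal complement of the columns of $\dot V^{-1/2}X$. Then

$$-2\{l_R(\theta)-l_R(\dot\theta)\}=L_{H_X},\qquad-2\{l_P(\theta)-l_P(\dot\theta)\}=L_{H_X}+\log\frac{\det A}{\det A_{H_X}} .\tag{7}$$

We write $L$ for either quantity. Finally, let $G=A_H-I$, regarded as zero on $H^\perp$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A_H$. With $\varphi(\lambda)=\lambda-1-\log\lambda$, the identity $A_H^{-1}-I=-G+GA_H^{-1}G$ gives

$$L_H=-\Delta(G)-\sum_i\varphi(\lambda_i)+w^TGA_H^{-1}Gw .\tag{8}$$

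### 6.1. Proof of Theorem 1

*(i)* If $\kappa=0$, then $\mathcal I$ is singular. Otherwise $f^T\mathcal I^{-1}f=\sup_a(f^Ta)^2/a^T\mathcal Ia$. Let $\Phi$ denote the supremum in the theorem. By (5), $f^T\mathcal I^{-1}f\ge\rho\Phi$.

For the reverse inequality, write $a=\sum_jx_jb_j$ as in Lemma 2. Then

$$(f^Ta)^2\le(K+1)\sum_jx_j^2(f^Tb_j)^2\le C\Phi\sum_jx_j^2\operatorname{rank}V(b_j)\le C\Phi\,a^T\mathcal Ia .$$

Taking the supremum over unit vectors $f$ gives $\lambda_{\min}(\mathcal I)\asymp\kappa$.

*(ii)* For nonempty $R\subset\{0,1,2,3\}$, consider the sets of observations that are a level of exactly the factors in $R$. Let $n_R$ be their number, and let $T_R$ be the sum of $zz^T$ over their indicator vectors $z$. With $a_R=\sum_{r\in R}a_r$,

$$V(a)=\sum_Ra_RT_R,\qquad a^T\mathcal Na=\sum_Rn_Ra_R^2 .$$

Since $0\preceq T_R\preceq\dot V/v_-$ and $T_R$ has rank $n_R$,

$$\|\dot V^{-1/2}T_R\dot V^{-1/2}\|^2\le n_R/v_-^2 .\tag{9}$$

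This proves the upper bound. For the lower bound we show that $n_Ra_R^2\le C\|G(a)\|^2$ for each $R$. A level that is not a cell has $R=\{0\}$, $\{1\}$ or $\{2\}$, and we treat these first.

On the $(n-c)$-dimensional space of within-cell contrasts, $G(a)$ acts as the scalar $a_0/\dot\theta_0$. Since $n-c\le n_{\{0\}}\le2(n-c)$, the claim holds for $R=\{0\}$.

Next, $n_{\{1\}}=g'$. Colour the columns red or blue at random. Each of these $g'$ rows meets both colours with probability at least $1/2$, so for some colouring at least $g'/2$ of them do. Choose one red and one blue observation in each such row. The red-by-blue submatrix of $V(a)$ is exactly $a_1I$, and Lemma 1 gives the claim for $R=\{1\}$. The case $R=\{2\}$ is symmetric.

By (9) and these three cases, the matrix $V'=\sum_{R\ni3}a_RT_R$ satisfies $\|\dot V^{-1/2}V'\dot V^{-1/2}\|\le C\|G(a)\|$. Given $R\ni3$, choose one observation from each cell of type $R$. The corresponding principal submatrix of $V'$ is $a_RI$, so Lemma 1 gives the claim again.

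Finally, some $R\ni3$ has $n_R\ge c/8\ge g'/8$. The forms $a_0,a_1,a_2,a_R$ are linearly independent, so $\lambda_{\min}(\mathcal N)\ge\rho\min(g',h',n-c)$. ∎

### 6.2. Proof of Theorem 2

Put $a=\theta-\dot\theta$ and apply (8) with $H=H_X$. The matrix $G(a)-G$ has rank at most $2p$, so

$$\|G(a)\|^2-\|G\|^2=\|G(a)-G\|^2\le C|a|^2 .$$

Theorem 1 gives $|a|^2\le Ca^T\mathcal Ia/\kappa$. For small $|a|$,

$$\sum_i\varphi(\lambda_i)=\tfrac12\|G\|^2\{1+O(|a|)\},\qquad w^TGA_H^{-1}Gw=\{\|G\|^2+\Delta(G^2)\}\{1+O(|a|)\}.$$

The extra ML term in (7) is $O(|a|)$. By (6), uniformly on $\mathcal U$,

$$L(\theta)=-2a^Ts_\theta+a^T\mathcal Ia\{1+O(|a|)+o_p(1)\}+O_p(|a|).\tag{10}$$

Choose $\mathcal U$ so small that the $O(|a|)$ term is at most $1/4$ in modulus. Put $x=\mathcal I^{1/2}a$ and $s=\mathcal I^{-1/2}s_\theta=O_p(1)$. With probability tending to one, $L\ge|x|^2/2-O_p(1)|x|$ on $\mathcal U$. Since $L(\dot\theta)=0$, the minimizer satisfies $\hat x=O_p(1)$. Hence $\hat\theta$ is consistent, and it is interior to $\mathcal U$ with probability tending to one. On bounded sets of $x$ we have $L=|x-s|^2-|s|^2+o_p(1)$. This gives the second part of (3).

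The matrix $\tilde X=\dot V^{-1/2}X\mathcal J^{-1/2}$ has orthonormal columns, and

$$\mathcal J^{1/2}(\hat\xi-\dot\xi)=(\tilde X^TA^{-1}\tilde X)^{-1}\tilde X^TA^{-1}w,$$

with $A$ evaluated at $\hat\theta$. The first factor tends to $I$ in probability. For every product of the $A_r$ we have $\operatorname E|\tilde X^TA_{r_1}\cdots A_{r_j}w|\le p^{1/2}$. The Neumann series for $A^{-1}$ therefore gives, for small $\delta$,

$$\operatorname E\sup_{|t-1|_\infty\le\delta}|\tilde X^T(A^{-1}-I)w|\le C\sum_{j\ge1}\{(K+1)\delta\}^j .\tag{11}$$

The right side tends to zero with $\delta$, which proves the first part of (3).

For fixed $f_1$ and $f_2$,

$$f_1^T\mathcal J^{-1/2}s_\xi+f_2^T\mathcal I^{-1/2}s_\theta=b^T\varepsilon+\varepsilon^TM\varepsilon-\operatorname{tr}M,$$

where $b=B^T\tilde Xf_1$ and $M=B^TG(\mathcal I^{-1/2}f_2)B/2$. Here $|b|+\|M\|=O(1)$, $|b|_\infty\le C|f_1|\max_z|x_z|$ and $\|M\|_{op}=O(\kappa^{-1/2})$. In particular $\Gamma$ is bounded. Apply Lemma 3 and the Cramér–Wold device along subsequences on which $\Gamma$ converges. For $\hat\theta$ alone, take $f_1=0$.

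For the converse, pass to a subsequence on which $\kappa$ is bounded. Apply Lemma 2 to a unit vector attaining $\kappa$, and use (5). Some term with $b_j\neq0$ has $|x_j|\ge\rho$, so $\operatorname{rank}V(b_j)$ is bounded. There are finitely many possible $b_j$, so along a further subsequence we may take the same vector $b$.

For small fixed $\delta>0$, the Kullback–Leibler divergence between the normal models at $\dot\theta+\delta b$ and at $\dot\theta$ is at most $C\operatorname{rank}V(b)$. It is therefore bounded. No sequence of tests separates these two fixed points, so no estimator is consistent at both. ∎

### 6.3. Proof of Theorem 3

Let $\Psi(\theta)=\log(1+|\theta-\dot\theta|^2)$, which is bounded away from zero outside $\mathcal U$. It is enough to show that $L>0$ on $\Theta\setminus\mathcal U$ with probability tending to one.

*(i)* Write $H=H_X$ and $\ell=\ell_H$. For each $S\subset\{0,\dots,K\}$, let $v_S\in H$ be a unit eigenvector for the smallest eigenvalue of the compression of $A_S=\sum_{r\in S}A_r$ to $H$. These vectors are nonrandom. Put

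$$H'=\{v\in H:v^TA_rv_S=0\text{ for all }r\text{ and }S\}.$$

This space has bounded codimension. For every $\theta$, it is orthogonal to each $v_S$ in the inner product defined by $A$. The two standard facts above give

$$L_H\ge L_{H'}-C\ell-O_p(1)+\max_S\frac{(v_S^Tw)^2}{v_S^TAv_S}.\tag{12}$$

Suppose $\ell>0$, so that $\lambda=\lambda_{\min}(A_H)=e^{-\ell}$. Take $S=\{r:t_r>\lambda^{1/2}\}$. Since $A\succeq\lambda^{1/2}A_S$, we have $v_S^TA_Sv_S\le\lambda^{1/2}$, and hence $v_S^TAv_S\le(1+t^*)\lambda^{1/2}$. The last term in (12) is thus at least $\chi e^{\ell/2}/(1+t^*)$, where $\chi=\min_S(v_S^Tw)^2$.

We claim that $1/\chi=O_p(1)$. Each $v_S^Tw$ equals $b^T\varepsilon$ for a nonrandom unit vector $b$. Let $0<x<1$. If $|b|_\infty<x^{1/2}$, the Berry–Esseen inequality gives $\Pr(|b^T\varepsilon|\le x)\le Cx^{1/2}$. Otherwise, condition on all entries of $\varepsilon$ except the one with the largest coefficient. The probability is then at most the largest mass that a standardized effect assigns to an interval of length $2x^{1/2}$. This tends to zero with $x$ because there are no atoms, and the claim follows.

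For any $Q>0$ and $\ell\ge0$,

$$Q\ell-\chi e^{\ell/2}/(1+t^*)\le2Q\log_+\{2Q(1+t^*)/\chi\}.$$

When $Q=O_p(1)$, the right side is at most $O_p(1)(1+\Psi)$. Apply Lemma 5 to $L_{H'}$ in (12), noting that $\ell_{H'}\le\ell$. We obtain

$$L_H\ge\{\rho\kappa-O_p(1)\}\Psi-O_p(1).$$

This also holds when $\ell=0$, by dropping the last term of (12). Part (i) follows.

*(ii)* Now write $\ell=\ell_{\mathbb R^n}$. Since $A\succeq\theta_0\dot V^{-1}$ and $\|\dot V\|_{op}\le nv_+$, we have $\ell\le\log_+(Cn/t_0)$. The extra ML term in (7) is at least $-p\ell$. For $t_0\ge n^{-2}$, Lemma 5 therefore gives $L\ge\rho\kappa\Psi-O_p(\log n)$, which suffices.

For $t_0<n^{-2}$, let $H_0=\{v\in H_X:Z_r^Tv=0\text{ for all }r\ge1\}$. Its dimension diverges, so $|w_{H_0}|^2\ge1$ with probability tending to one. On $H_0$, the matrix $A$ acts as the scalar $t_0$. Hence, with probability tending to one,

$$L\ge-n\log(Cn/t_0)+1/t_0-|w|^2 .$$

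As $|w|^2=O_p(n)$, this is positive for all $t_0<n^{-2}$ with probability tending to one.

In model (1), $n-\operatorname{rank}[Z_1,Z_2,Z_3]=n-c$, and $\kappa\le\operatorname{rank}(I-Z_3Z_3^T)\le2(n-c)$. ∎

### 6.4. Proof of Theorem 4

Let $\mathsf e_r$ be the $r$th coordinate vector, and put $\nu^2=(\mathcal I^{-1})_{rr}$. By (3),

$$\hat\theta_r-\dot\theta_r=\varepsilon^TM\varepsilon-\operatorname{tr}M+o_p(\nu),\qquad M=B^TG(\mathcal I^{-1}\mathsf e_r)B/2 .$$

The leading term in (4) is $\varepsilon^TM_0\varepsilon-\operatorname{tr}M_0$, where $M_0$ is $\dot\theta_r/N_r$ times the coordinate projection on block $r$. Direct calculation gives $\|M\|^2=\nu^2/2$ and $\operatorname{tr}(MM_0)=\|M_0\|^2=\dot\theta_r^2/N_r$. Hence

$$\|M-M_0\|^2=\nu^2/2-\dot\theta_r^2/N_r\ge0 .\tag{13}$$

Also $\operatorname{tr}A_r=N_r(1-\pi_r)$. Since $A_r$ has $N_r$ nonzero eigenvalues, all at most one,

$$N_r(1-\pi_r)^2\le\operatorname{tr}A_r^2\le N_r(1-\pi_r),\qquad\operatorname{tr}\{A_r(I-A_r)\}\le N_r\pi_r .$$

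*Sufficiency.* Let $a$ minimize $\|G(a)\|$ subject to $a_r=\dot\theta_r$, so that $\nu^2=2\dot\theta_r^2/\|G(a)\|^2$. Write $G(a)=A_r+G(a')$ with $a'_r=0$. Minimality gives $\|G(a')\|\le2\|A_r\|\le2N_r^{1/2}$.

Decompose $a'=\sum_jx_jb_j$ by Lemma 2. The $r$th coordinate of each $b_j$ is zero, so

$$|\operatorname{tr}\{A_rG(b_j)\}|\le C\sum_{s\ne r}\operatorname{tr}(A_rA_s)\le CN_r\pi_r .$$

By (5), the same trace is at most $C\operatorname{rank}V(b_j)$ in modulus. Taking the geometric mean of these two bounds,

$$|\operatorname{tr}\{A_rG(a')\}|\le C(N_r\pi_r)^{1/2}\sum_j|x_j|\{\operatorname{rank}V(b_j)\}^{1/2}\le CN_r\pi_r^{1/2}.$$

Thus $\|G(a)\|^2\ge\operatorname{tr}A_r^2+2\operatorname{tr}\{A_rG(a')\}\ge N_r(1-C\pi_r^{1/2})$. If $\pi_r\to0$, then (13) is $o(1/N_r)$, and (4) follows.

*Necessity.* The matrix $F=(M-M_0)/\nu$ has bounded Frobenius norm, and its operator norm is $O(\kappa^{-1/2})$. If (4) holds, then $\varepsilon^TF\varepsilon-\operatorname{tr}F\to0$ in probability. Lemma 3 then forces its variance to tend to zero. That variance is

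$$2\sum_{i\ne j}F_{ij}^2+\sum_iF_{ii}^2\operatorname{Var}(\varepsilon_i^2)\ge\rho\|F\|^2 .$$

So (13) gives $N_r\nu^2\to2\dot\theta_r^2$. But $\nu^2\ge1/\mathcal I_{rr}\ge2\dot\theta_r^2/\{N_r(1-\pi_r)\}$, and therefore $\pi_r\to0$.

*Sample moments.* Let $|x|_{(4)}=(N_r^{-1}\sum_lx_l^4)^{1/4}$. Evaluating $t_r$ and $A$ at $\hat\theta$,

$$\hat u_r/\dot\theta_r^{1/2}=t_rB_r^TA^{-1}\{w-\tilde X\mathcal J^{1/2}(\hat\xi-\dot\xi)\}.$$

The term involving $\tilde X$ has Euclidean norm $O_p(1)$, so it is $o_p(1)$ in $|\cdot|_{(4)}$.

A linear form in $\varepsilon$ with variance $\sigma^2\le1$ has fourth moment at most $C\sigma^4\le C\sigma^2$. This has two consequences. First, $\operatorname E|B_r^Tw-u_r/\dot\theta_r^{1/2}|_{(4)}^4\le C\pi_r$. Second, (11) holds with $B_r^T$ and $|\cdot|_{(4)}$ in place of $\tilde X^T$ and $|\cdot|$. Hence $|\hat u_r-u_r|_{(4)}=o_p(1)$, and the law of large numbers completes the argument.

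*The two-way formulas.* We use $(z^T\dot V^{-1}z)^{-1}=\min\{v^T\dot Vv:v^Tz=1\}$. Taking $v$ to be a coordinate vector shows that $\operatorname{tr}A_r\ge N_rv_-/v_+$. For the indicator $z$ of row $i$,

$$\dot\theta_1+\dot\theta_3/d_i\le(z^T\dot V^{-1}z)^{-1}\le\dot\theta_1+(\dot\theta_0+\dot\theta_2+\dot\theta_3)/d_i .$$

The lower bound is the Cauchy–Schwarz inequality over the cells of the row. The upper bound comes from averaging one observation from each cell. This gives $\pi_1$, and $\pi_2$ is symmetric.

The matrix $A_1+A_2+A_3\preceq I$ has rank $c$. Its trace is $n\pi_0$, so $n\pi_0\asymp c$. It also follows that $c\pi_3=c-\operatorname{tr}A_3\ge\operatorname{tr}(A_1+A_2)\ge\rho(g+h)$.

If $\alpha$ and $\beta$ were absent, $c\pi_3$ would equal $\sum_{ij}\dot\theta_0/(\dot\theta_0+m_{ij}\dot\theta_3)\asymp\sum_{ij}m_{ij}^{-1}$. Restoring them reduces $\dot\theta_3Z_3^T\dot V^{-1}Z_3$ by a positive semidefinite matrix of operator norm at most one and rank at most $g+h$. So $c\pi_3$ increases by at most $g+h$, which gives the formula for $\pi_3$. ∎

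### 6.5. Proof of Theorem 5

The Rayleigh quotient of a centred vertex indicator shows that $\mu$ is at most twice the minimum degree. Thus all $d_i$ and $d'_j$ diverge uniformly, and $(g+h)/c\to0$. Also $c/n\le c^{-1}\sum m_{ij}^{-1}\to0$. Theorem 1(ii) now gives A3, and Theorem 4 gives (4) for every $r$.

Replace the intercept by $\xi_0+\bar x^{(a)T}\xi_1+\bar x^{(b)T}\xi_2$, so that the row and column covariates are centred. Let $X^\circ$ be the design matrix with all four sets of covariates centred. Put

$$\tau=\dot\theta_1/g+\dot\theta_2/h,\qquad\Lambda=\operatorname{diag}(\tau^{-1},gI,hI,cI,nI).$$

*Step 1: $\dot V^{-1/2}(X-X^\circ)\Lambda^{-1/2}\to0$.* For a cell covariate, the column of $X-X^\circ$ is $Z_1f+Z_2f'$, where $\sum_{ij}(f_i+f'_j)^2=O(c)$ by B3. By moving a constant from $f$ to $f'$, we may assume that $(f,-f')$ is orthogonal to the vector of ones. The sum of squares is the quadratic form of $\mathcal L$ at $(f,-f')$, so $|f|^2+|f'|^2=O(c/\mu)$. Therefore

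$$|\dot V^{-1/2}(Z_1f+Z_2f')|^2\le|f|^2/\dot\theta_1+|f'|^2/\dot\theta_2=o(c).$$

For a within-cell covariate, the column is $Z_3\bar x^{(w)}$. The corresponding squared norm is at most $\sum_{ij}|\bar x_{ij}^{(w)}|^2/\dot\theta_3=O(c)=o(n)$.

*Step 2: a matrix $W$ with $BW=\dot V^{-1/2}X^\circ\Lambda^{-1/2}$.* For a centred covariate $x$ at the level of factor $r$, let the column of $W$ equal $x/(\dot\theta_rN_r)^{1/2}$ in block $r$ and zero elsewhere. For the intercept, let the entries be $(\dot\theta_r/\tau)^{1/2}/N_r$ in blocks $r=1,2$ and zero elsewhere. Then

$$W^TW\to\operatorname{diag}(1,D_1/\dot\theta_1,D_2/\dot\theta_2,D_3/\dot\theta_3,D_4/\dot\theta_0).$$

The first entry of $W^T\varepsilon$ is $\tau^{-1/2}(\bar\alpha+\bar\beta)$. The others have the form $N_r^{-1/2}\sum x_{(c)}u/\dot\theta_r$.

*Step 3: $(I-B^TB)W\to0$.* The matrix $B^TB$ is the orthogonal projection on the row space of $B$. It therefore suffices to approximate each entry of $W^T\varepsilon$ in mean square by a linear function of $y^\circ$.

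For within-cell covariates, $\sum x_{(c)}e=\sum x_{(c)}y^\circ$ exactly. For cell covariates, $c^{-1/2}\sum x_{(c)}\bar y^\circ_{ij}$ differs from $c^{-1/2}\sum x_{(c)}\gamma_{ij}$ by a term with variance $\dot\theta_0c^{-1}\sum x_{(c)}^2/m_{ij}$. This tends to zero by B1 and uniform integrability.

Each remaining entry has the form $f^T\alpha+f'^T\beta$, with $\sum f_i=\sum f'_j$ and $|f|^2+|f'|^2=O(1)$. Solve $\mathcal L(\psi,-\psi')=(f,-f')$, and put $\phi_{ij}=\psi_i+\psi'_j$ on the occupied cells. This array has row sums $f$ and column sums $f'$, and

$$\sum\phi_{ij}^2\le(|f|^2+|f'|^2)/\mu .$$

Hence $\sum\phi_{ij}\bar y^\circ_{ij}-f^T\alpha-f'^T\beta$ has variance $O(1/\mu)$.

The three steps give $B^T\dot V^{-1/2}X\Lambda^{-1/2}=W+o(1)$. Consequently

$$\Lambda^{-1/2}\mathcal J\Lambda^{-1/2}=W^TW+o(1),\qquad\Lambda^{-1/2}s_\xi=W^T\varepsilon+o_p(1).$$

Substituting in (3) yields the stated representations. By B2, the largest entry of $W$ tends to zero, so Lemma 3 gives joint normality. The covariances follow from the representations, since each centred covariate sums to zero. ∎

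### 6.6. Lemmas for the information matrix

**Lemma 1.** *Let $M$ be $n\times n$ and put $\tilde M=\dot V^{-1/2}M\dot V^{-1/2}$. For index sets $E$ and $F$ of size $k$, there are $n\times k$ matrices $O_E$ and $O_F$, with orthonormal columns and not depending on $M$, such that*

$$\|\tilde M\|\ge\|O_E^T\tilde MO_F\|\ge k^{1/2}|\det M_{EF}|^{1/k}/v_+ .$$

*Proof.* Take $O_E=\dot V^{1/2}I_{\cdot E}\dot V_{EE}^{-1/2}$, where $I_{\cdot E}$ consists of the columns of $I_n$ indexed by $E$. Then $O_E^T\tilde MO_F=\dot V_{EE}^{-1/2}M_{EF}\dot V_{FF}^{-1/2}$. By Hadamard's inequality, $\det\dot V_{EE}$ and $\det\dot V_{FF}$ are at most $v_+^k$. Now apply the arithmetic–geometric mean inequality to the squared singular values. ∎

The next proof removes one coordinate at a time by Diophantine approximation, a device due to Frank and Tardos [4].

**Lemma 2.** *Every $a\in\mathbb R^{K+1}$ is a sum of at most $K+1$ terms $x_jb_j$, where each $b_j$ is an integer vector that vanishes wherever $a$ does, $|b_j|_\infty\le C$, and*

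$$\sum_jx_j^2\operatorname{rank}V(b_j)\le C\|G(a)\|^2 .$$

*The constant depends only on $K$ and $\dot\theta$.*

*Proof.* Scale so that $|a|_\infty=1$, and fix an integer $m\ge2v_+/v_-$. By Dirichlet's approximation theorem, there are an integer $1\le q\le m^{K+1}$ and an integer vector $b$ with $|qa-b|_\infty\le1/m$. Then $|b|_\infty\le q$, and $b_r=qa_r$ whenever $a_r\in\{0,\pm1\}$. So $a-b/q$ has strictly smaller support than $a$.

Let $k=\operatorname{rank}V(b)$. If $k>0$, the symmetric integer matrix $V(b)$ has a nonsingular principal submatrix of order $k$, with index set $E$ say. Its determinant has modulus at least one. By Lemma 1 and (5),

$$\frac{k^{1/2}}{v_+}\le\|O_E^TG(b)O_E\|\le q\|G(a)\|+k^{1/2}\|G(b-qa)\|_{op}\le q\|G(a)\|+\frac{k^{1/2}}{2v_+}.$$

Thus $k/q^2\le4v_+^2\|G(a)\|^2$, which is also true if $k=0$. By (5) again, $\|G(a-b/q)\|\le C\|G(a)\|$. Take $b/q$ as the first term and repeat the argument with $a-b/q$. ∎

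### 6.7. Lemmas for the criterion functions

Results like Lemma 3 are well known [1, 8]. We give a proof that uses only fourth moments.

**Lemma 3.** *Assume A2. Let $b$ be a nonrandom vector and $M$ a nonrandom symmetric matrix, with $|b|+\|M\|=O(1)$ and $|b|_\infty+\|M\|_{op}\to0$. If the variance of $b^T\varepsilon+\varepsilon^TM\varepsilon-\operatorname{tr}M$ tends to $v$, then this variable converges in distribution to $N(0,v)$.*

*Proof.* Let $U$ be the strictly lower triangular part of $M$. We first bound its Schatten 4-norm by the classical argument for triangular truncation [6]. The matrices $M_1=U+U^T$ and $M_2=\mathrm i(U-U^T)$ are Hermitian, and $2U=M_1-\mathrm iM_2$. Take the real part of the identity $\operatorname{tr}U^4=0$ and apply Hölder's inequality. This gives $\|M_2\|_4^4\le6\|M_1\|_4^2\|M_2\|_4^2$. Since $\|M_1\|_4^4\le4\|M\|_{op}^2\|M\|^2\to0$, we get $\|U^TU\|=\|U\|_4^2\to0$.

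The variable is the sum of the martingale differences

$$M_{ii}(\varepsilon_i^2-1)+\{b_i+2(U\varepsilon)_i\}\varepsilon_i .$$

Their conditional variances sum to a constant plus $f^TU\varepsilon+4|U\varepsilon|^2$, where $|f|=O(1)$. The variance of this sum is at most $C(\|U\|_{op}^2+\|U^TU\|^2)\to0$, so the sum tends to $v$ in probability.

The terms $M_{ii}(\varepsilon_i^2-1)$ satisfy Lindeberg's condition, because $\max_i|M_{ii}|\to0$, $\sum M_{ii}^2=O(1)$ and the $\varepsilon_i^4$ are uniformly integrable. The other terms satisfy it because their fourth moments sum to at most $C(|b|_\infty^2|b|^2+\|M\|_{op}^2\|M\|^2)\to0$. Convergence of the conditional variances and Lindeberg's condition are the hypotheses of the martingale central limit theorem [7, Corollary 3.1]. ∎

**Lemma 4.** *Assume A1 and A2, and fix $T\ge2$. There is $\rho>0$ such that, for any nonrandom subspaces $H$, uniformly over $\theta\in\Theta$ with $t^*\le T$,*

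$$L_H\ge\rho\|A_H-I\|^2-O_p(1)(1+\ell_H).$$

*Proof.* Compress all matrices to $H$ and drop the subscript. Put $G=A-I$ and $Y=w^TGA^{-1}Gw$.

The function $\lambda\varphi(\lambda)/(\lambda-1)^2$ extends continuously to $[0,T]$ and is strictly less than one there. So it is at most $1-4\zeta$ for some $\zeta>0$. Let $\tau\in(0,1)$ be a small constant, chosen below, and put $\delta=\zeta\tau$. For $\lambda<\tau$ we have $\varphi(\lambda)\le\varphi(\tau)+\log(\tau/\lambda)$. It follows that, on $(0,T]$,

$$\varphi(\lambda)\le(1-3\zeta)\frac{(\lambda-1)^2}{\lambda+\delta}+\log_+\frac\tau\lambda .$$

Round each $t_r$ up to the next strictly larger multiple of $\delta$. The resulting matrix $A'$ takes a bounded number of values, and it satisfies $A\preceq A'\preceq A+\delta I$ and $A'\succeq\delta I$. By (6),

$$Y\ge w^TGA'^{-1}Gw\ge\sum_i\frac{(\lambda_i-1)^2}{\lambda_i+\delta}-O_p(1)\|G\| .$$

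Use this bound for the portion $(1-\zeta)Y$ of the last term in (8). We obtain

$$L_H\ge\frac{2\zeta}{T+1}\|G\|^2-O_p(1)\|G\|-\sum_i\log_+\frac\tau{\lambda_i}+\zeta Y .\tag{14}$$

The first two terms together are at least $\zeta\|G\|^2/(T+1)-O_p(1)$. It remains to control the small eigenvalues.

For $S\subset\{0,\dots,K\}$, let $P_{S,k}$ project on the span of $k$ orthonormal eigenvectors for the $k$ smallest eigenvalues of $A_S=\sum_{r\in S}A_r$. These projections do not depend on $\theta$. Fix a small $\delta'>0$. By Chebyshev's inequality, each of the bounds

$$|\Delta(P_{S,k})|\le k/2,\qquad|\Delta(A_rP_{S,k}A_r)|\le\delta'k$$

fails with probability $O(1/k)$. Summing over powers of two, there is a random $k_0=O_p(1)$, with $k_0\ge1$, such that the bounds hold for all $S$ and $r$ and all powers of two $k\ge k_0$.

Take such a $k$ with $\lambda_k\le\tau$. Put $S=\{r:t_r>\lambda_k^{1/2}\}$ and $P=P_{S,k}$. Since $A\succeq\lambda_k^{1/2}A_S$, the $k$th smallest eigenvalue of $A_S$ is at most $\lambda_k^{1/2}$. Hence $PAP\preceq\sigma P$, where $\sigma=(T+1)\lambda_k^{1/2}$. Using $A_r^2\preceq A_r$,

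$$t_r^2|PA_rw|^2\le t_r^2\operatorname{tr}(PA_r)+T^2\delta'k\le(T\sigma+T^2\delta')k .$$

If $\delta'$ and $\tau$ are small enough, depending only on $K$ and $T$, this gives $|PAw|\le k^{1/2}/4$. As $|Pw|^2\ge k/2$, we have $|PGw|\ge k^{1/2}/3$. By the Cauchy–Schwarz inequality,

$$Y\ge\frac{|PGw|^2}{\sigma}\ge\frac{k}{9(T+1)\lambda_k^{1/2}} .$$

Let $N(x)$ count the eigenvalues $\lambda_i\le x$, for $x\le\tau$. If $N(x)\ge2k_0$, apply the last bound with a power of two in $(N(x)/2,N(x)]$. In all cases,

$$N(x)\le2k_0\mathbf 1\{x\ge\lambda_1\}+18(T+1)Yx^{1/2}.$$

Therefore

$$\sum_i\log_+\frac\tau{\lambda_i}=\int_0^\tau N(x)\frac{dx}x\le2k_0\ell_H+36(T+1)\tau^{1/2}Y .$$

Choose $\tau$ so that also $36(T+1)\tau^{1/2}\le\zeta$, and substitute in (14). ∎

**Lemma 5.** *Assume Condition A, and let $H$ be nonrandom with bounded codimension $q$. Then there is $\rho>0$ such that, for all sufficiently large $\kappa$ and uniformly over $\Theta$,*

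$$L_H\ge\rho\kappa\log(1+|\theta-\dot\theta|^2)-O_p(1)(1+\ell_H).$$

*Proof.* Fix $T$ with $\log T\ge2\log(v_+/v_-)+4$, and put $a=\theta-\dot\theta$. If $t^*\le T$, the result follows from Lemma 4, because Theorem 1 gives

$$\|A_H-I\|^2\ge\|G(a)\|^2-Cq|a|^2\ge\rho\kappa|a|^2 .$$

Suppose then that $t^*=t_{r^*}>T$. Let $\mathcal B=\{r:t_r>T\}$ and $A^+=\sum_{r\in\mathcal B}t_rA_r$. The range of $A^+$ depends only on $\mathcal B$. Let $k\ge N_{r^*}\ge\kappa$ be its dimension, and let $\Pi$ be the product of the nonzero eigenvalues of $A^+$.

Extend the columns of $Z_{r^*}$ to a basis of the column space of $[Z_r]_{r\in\mathcal B}$, using columns of that matrix. Call the resulting $n\times k$ integer matrix $F$. Choose a set $E$ of $k$ rows such that the submatrix $F_E$ is nonsingular. By Hadamard's inequality,

$$\det(F^T\dot V^{-1}F)\ge\det(F_E^T\dot V_{EE}^{-1}F_E)\ge v_+^{-k}.$$

Discarding the columns outside $F$ decreases $A^+$ without changing its range. Each retained column has weight $\theta_r\ge t_rv_-$. Hence

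$$\log\Pi\ge N_{r^*}\log t^*+(k-N_{r^*})\log T-k\log(v_+/v_-)\ge\tfrac12\kappa\log t^*+2k .$$

Let $H'=H\cap\ker A^+$, and let $H''$ be its orthogonal complement in $H$. Then $k-q\le\dim H''\le k$. Let $\Sigma$ be the Schur complement of $A_{H'}$ in $A_H$. It dominates both $A^+_{H''}$ and $\lambda_{\min}(A_H)I$.

By interlacing, the $k-q$ largest eigenvalues of $A^+_{H''}$ have product at least $\Pi/(t^*)^q$. At most $q$ eigenvalues of $\Sigma$ remain, so

$$\log\det\Sigma\ge\log\Pi-q\log t^*-q\ell_H .$$

Now

$$L_H\ge L_{H'}+\log\det\Sigma-|w_{H''}|^2,\qquad|w_{H''}|^2\le k+O_p(k^{1/2})\le2k+O_p(1).$$

The quantity $L_{H'}$ does not depend on $t_r$ for $r\in\mathcal B$. We may therefore replace these coordinates by $T$ and apply Lemma 4, which gives $L_{H'}\ge-O_p(1)(1+\ell_H)$. There are finitely many sets $\mathcal B$, so, uniformly over $t^*>T$,

$$L_H\ge(\kappa/2-q)\log t^*-O_p(1)(1+\ell_H).$$

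Since $\log(1+|a|^2)\le C\log t^*$ in this region, the lemma follows. ∎

## 7. Discussion

A single rank condition decides whether the variance components of a crossed design can be estimated consistently. For continuously distributed effects, the global REML maximizer is consistent and asymptotically normal in every such design. The global ML maximizer need not be, even under normality. The two estimators can therefore differ in a way that local expansions do not reveal.

We have kept the number of regression parameters fixed and the true variances positive; see [8] and [2] for results without these restrictions. Random slopes, treated for dense normal designs in [12], are not covered, because their design matrices need not have integer entries. Finally, when the effects are non-normal and some $\pi_r$ does not vanish, we identify $\Gamma$ but do not estimate it. It would be useful to know whether the methods of [10, 11] do so under Condition A alone.
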